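\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rk}{rk}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

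\title{Separable extensions and weak Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider an extension $N\subseteq M$ of algebras over a field of characteristic zero whose centralizer $U=C_M(N)$ is finite dimensional. We prove that it is Galois for a semisimple weak Hopf algebra $H$, so that $N=M^H$ and $\End(M_N)\cong M\# H$, if and only if it is split, separable, of depth two, and $\rad U\subseteq \rad M$. No trace, Frobenius structure or semisimplicity of $U$ is assumed. If a split separable extension violates the condition on radicals, then no finite dimensional weak Hopf algebra makes it Galois. This replaces the hypothesis of a separable centralizer in theorems of Kadison, Nikshych and Szlach\'anyi by a necessary and sufficient condition. Examples show that the criterion fails for infinite dimensional centralizers and in every positive characteristic.
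\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

A finite index subfactor $N\subseteq M$ of depth $2$ is the fixed point inclusion of a finite quantum symmetry. The symmetry is a Hopf $C^*$-algebra when the centralizer $U=C_M(N)$ is trivial \cite{S}, and a weak Hopf $C^*$-algebra in general \cite{NV}. Kadison and Nikshych carried these results over to algebras over a field \cite{KN1,KN2}. The main theorem of \cite{KN2} concerns a symmetric Markov extension of depth $2$ which satisfies a symmetric product condition and is \emph{weakly irreducible}, meaning that $U$ is Kanzaki separable and the trace is non-degenerate on it. The conclusion is that $A=\End({}_NM_N)$ is a semisimple weak Hopf algebra acting on $M$, with $N=M^A$ and $\End(M_N)\cong M\# A$.

Kadison and Szlach\'anyi \cite{KS} then showed that $A$ is a bialgebroid over $U$ for every depth $2$ extension, and that it is a weak Hopf algebra if the extension is Frobenius and $U$ is separable. Galois extensions for finite projective bialgebroids were characterized in \cite{K}. In these results the base of the symmetry is the whole centralizer. Since the base of a weak Hopf algebra is separable, they produce one only when $U$ is separable. Yet separability of $U$ is not necessary for a Galois action, as any skew group algebra of a finite group over $k[x]/(x^2)$ shows.

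In this paper we find the exact condition. In characteristic zero, and for $U$ finite dimensional, we prove that
\begin{equation}\label{criterion}
\begin{array}{c} M/N \text{ is Galois for a semisimple}\\ \text{weak Hopf algebra } H\end{array}
\iff
\begin{array}{c} M/N \text{ is split, separable, of depth } 2,\\ \text{and } \rad U\subseteq \rad M,\end{array}
\end{equation}
where $\rad$ is the Jacobson radical (Theorem~\ref{main}). The algebra $H$ is obtained as a Wedderburn complement of the radical of $A$. For a split separable extension the condition $\rad U\subseteq\rad M$ is necessary over any field, even if $H$ is not required to be semisimple.

The condition on radicals is automatic when $U$ is local, and we obtain an ordinary Hopf algebra whenever $U/\rad U=k$. It also follows from the symmetric product condition when $N$ is finite dimensional, so that in this case weak irreducibility is not needed for a Galois action to exist. For semiprime $M$, in contrast, the condition says precisely that $U$ is semisimple.

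Two known methods enter the proof. The first is a Perron--Frobenius argument of the kind used for fiat $2$-categories in \cite[Theorem 11]{KMMZ} and for algebras in tensor categories in \cite{CSZ}. Related results on the stability of radicals under semisimple symmetries are in \cite{N2,HS}. The second is Ocneanu rigidity \cite{ENO}, which was derived with coefficients from the semisimplicity of the Drinfeld center in \cite{GHS}. We use it to construct a monoidal section of a category modulo its radical. Such sections were studied by Andr\'e and Kahn \cite{AK} under the hypothesis $\End(\one)=k$, which our categories do not satisfy.

The rest of this section fixes notation. In Section~2 we attach two rigid categories of bimodules to the extension. In Section~3 we interpret the condition on radicals in these categories and prove its necessity. Section~4 contains the lifting argument. In Section~5 we construct $H$ and its action, and prove (\ref{criterion}). An appendix shows by examples that the condition on radicals, the finiteness of $\dim U$ and the restriction on the characteristic are all needed.

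\subsection*{Weak Hopf algebras}

The ground field $k$ is arbitrary unless stated otherwise, and weak Hopf algebras are finite dimensional. We use the following standard facts; see \cite{BNSz,N1}. The antipode $S$ of a weak Hopf algebra $H$ is an algebra anti-automorphism. It interchanges the counital subalgebras $H_t$ and $H_s$, which are separable and commute with each other. On $H_t$ the map $S^2$ is, up to inversion, the Nakayama automorphism of $\eps$, so it fixes the center of $H_t$. A semisimple weak Hopf algebra has a normalized left integral.

Let $M$ be a left $H$-module algebra with invariants
$$N=M^H=\{m\in M \mid h\cdot m=\eps_t(h)\cdot m \text{ for all } h\in H\}.$$
Then $H$ acts by $N$-bimodule maps, and $z\mapsto z\cdot 1$ is an algebra homomorphism $H_t\to C_M(N)$. Write $\ell_m$ and $\rho_m$ for left and right multiplication by $m$. An element $z\in H_t$ acts as $\ell_{z\cdot 1}$, and $S^{-1}(z)$ acts as $\rho_{z\cdot 1}$.

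\begin{definition}
An extension $M/N$ is \emph{Galois for $H$} if $M$ is a left $H$-module algebra, $N=M^H$, the module $M_N$ is finitely generated projective, and the algebra homomorphism
\begin{equation}\label{galois}
M\# H=M\otimes_{H_t}H\longrightarrow \End(M_N),\qquad m\# h\mapsto \bigl(x\mapsto m(h\cdot x)\bigr),
\end{equation}
is bijective.
\end{definition}

\subsection*{Split separable extensions}

For an extension $N\subseteq M$ we put
$$U=C_M(N),\qquad J=\rad U,\qquad A=\End({}_NM_N),\qquad B=(M\otimes_NM)^N.$$
Elements of $B$ are written $t=t^1\otimes t^2$ and multiplied by $ts=t^1s^1\otimes s^2t^2$. Thus $B$ is anti-isomorphic to the algebra of $M$-bimodule endomorphisms of $M\otimes_NM$. We identify $U$ and $B$ with the spaces of $N$-bimodule maps from $N$ to $M$ and to $M\otimes_NM$. The inclusion and the multiplication are denoted by $\iota:N\to M$ and $\mu:M\otimes_NM\to M$.

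The extension is \emph{split} if there is an $N$-bimodule map $E:M\to N$ with $E(1)=1$. It is \emph{separable} if $\mu$ has an $M$-bimodule section. We write $X\mid Y$ if $X$ is isomorphic to a direct summand of $Y$, and $\add Y$ for the category of direct summands of finite direct sums of copies of $Y$. Following \cite{KS}, the extension has \emph{left depth $2$} if $M\otimes_NM\in\add({}_NM_M)$. Equivalently, there is a \emph{quasibase}, a finite family $t_i\in B$, $\beta_i\in A$ with
\begin{equation}\label{qb}
m\otimes 1=\sum_i t_i^1\otimes t_i^2\beta_i(m)\qquad (m\in M).
\end{equation}
Right depth $2$ means that $M\otimes_NM\in\add({}_MM_N)$. For Frobenius extensions these notions agree with the one in \cite{KN2}; see \cite[Section 6]{KS}.

\begin{lemma}\label{easy}
If $M/N$ is Galois for $H$, then it has left depth $2$. If moreover $H$ and $H^*$ are semisimple, then $M/N$ is split and separable.
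\end{lemma}

\begin{proof}
Apply $\Hom({}_M-,{}_MM)$ to (\ref{galois}). Since $M_N$ is finitely generated projective, we get an isomorphism of $N$-$M$-bimodules
\begin{equation}\label{Psi}
\Psi:M\otimes_NM\longrightarrow\Hom_{H_t}(H,M),\qquad \Psi(x\otimes y)(h)=(h\cdot x)y.
\end{equation}
The first claim follows, because $H$ is finitely generated projective over $H_t$.

A normalized left integral of $H$ acts as a bimodule projection of $M$ onto $N$. If $\chi$ is a normalized left integral of $H^*$, then $\psi(h)=h_{(1)}\chi(h_{(2)})$ is a left $H_t$-linear map $H\to H_t$ with $\psi(1)=1$ \cite[Section 3]{BNSz}. Define $e$ by $\Psi(e)(h)=\psi(h)\cdot1$. Then $\mu(e)=1$, and
$$\Psi(me)(h)=(h_{(1)}\cdot m)(\psi(h_{(2)})\cdot 1)=\psi(h)\cdot m=\Psi(em)(h).$$
So $e$ is a separability element.
\end{proof}

\subsection*{Finitary categories}

A $k$-linear additive category is \emph{finitary} if its idempotents split, its morphism spaces are finite dimensional, and it has finitely many indecomposable objects up to isomorphism. The Krull--Schmidt theorem holds in such a category. Its radical $\cR$ is a nilpotent ideal with semisimple quotient. Every morphism is isomorphic to $\id_W\oplus g$ with $g\in\cR$, and $W$ is unique up to isomorphism. In particular, $X$ and $Y$ have a common nonzero direct summand if and only if $\cR(X,Y)\neq\Hom(X,Y)$.

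For monoidal categories we follow \cite{EGNO}. We suppress associators and often write $XY$ for $X\otimes Y$ and $fX$ for $f\otimes\id_X$. A \emph{tensor ideal} is an ideal of morphisms stable under $f\mapsto XfY$. In a finitary monoidal category $\cD$ the unit is a sum $\one=\bigoplus\one_i$ of orthogonal indecomposable objects, and $\cD=\bigoplus\one_i\cD\one_j$. We let $K(\cD)$ be the split Grothendieck ring with real coefficients, ordered coefficientwise in the basis of indecomposable objects.

\section{Bimodule categories of depth 2 extensions}

For an $N$-bimodule $X$ we put $X^*=\Hom(X_N,N_N)$.

\begin{proposition}\label{C}
Let $M/N$ be split and of left depth $2$, with $\dim U<\infty$. Then $M_N$ is finitely generated projective, $\cC=\add({}_NM_N)$ is a finitary rigid monoidal category under $\otimes_N$, and $M/N$ has right depth $2$.
\end{proposition}

\begin{proof}
The category $\cC$ contains $N$ and $M\otimes_NM$, so it is monoidal. It is finitary because $A\cong\Hom_{N\text{-}M}(M\otimes_NM,M)$ embeds in a finite sum of copies of $\End({}_NM_M)\cong U$.

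Applying $\id\otimes E$ to (\ref{qb}) gives $m=\sum t_i^1E(t_i^2\beta_i(m))$, so $M_N$ is finitely generated projective. Applying $\Hom(-_M,M_M)$ to the left depth $2$ condition gives
\begin{equation}\label{MM*}
M\otimes_NM^*\cong\End(M_N)\in\add({}_MM_N).
\end{equation}
As $N\mid M$, we have $M^*\in\cC$. Hence $X\mapsto X^*$ is a fully faithful contravariant functor from $\cC$ to itself. It is injective, and therefore bijective, on the finite set of isomorphism classes of indecomposables. So every object of $\cC$ has a dual and is a dual, which means that $\cC$ is rigid. Finally $M\in\add M^*$, and (\ref{MM*}) yields right depth $2$.
\end{proof}

Put $P={}_NM_M$ and $Q={}_MM_N$, regarded as bimodules over the algebra $N\times M$. Tensoring over this algebra, we have $PQ={}_NM_N$ and $QP={}_M(M\otimes_NM)_M$. The unit object is $\one=\one_N\oplus\one_M$, where $\one_N={}_NN_N$ and $\one_M={}_MM_M$. Let
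$$\cB=\add(PQ\oplus P\oplus Q\oplus QP).$$

\begin{proposition}\label{B}
If $M/N$ is also separable, then $\cB$ is a finitary rigid monoidal category, and $\one_N\cB\one_N=\cC$.
\end{proposition}

\begin{proof}
The depth $2$ conditions say that $PQP\in\add P$ and $QPQ\in\add Q$. The extension is split and separable, so $\one_N\mid PQ$ and $\one_M\mid QP$. Hence $\cB$ is monoidal. It is finitary, since its four generators restrict to objects of $\cC$.

For rigidity it suffices to find both duals of $P$ and of $Q$. The maps $\iota:\one_N\to PQ$ and $\mu:QP\to\one_M$ make $P$ and $Q$ a dual pair. The other dual of $Q$ is the $N$-$M$-bimodule $M^*$. By separability it is a direct summand of $M^*\otimes_NP$, which lies in $\add P$ because $M^*\in\cC$. In the same way $\Hom({}_NM,{}_NN)$, the other dual of $P$, lies in $\add Q$.
\end{proof}

In the rest of this section $\cD$ is a finitary rigid monoidal category with radical $\cR$.

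\begin{definition}
We call $\cD$ \emph{recurrent} if for every nonzero object $X$ there is an object $X'$ such that $XX'$ and $\one$ have a common nonzero direct summand.
\end{definition}

\begin{lemma}\label{perron}
If $\cD$ is recurrent, then $\cR$ is a tensor ideal.
\end{lemma}

\begin{proof}
Choose $G$ with $\cD=\add G$. If $X,Y\in\one_i\cD$ are indecomposable, then $\one_i\mid XX'$ for some $X'$. Hence $Y\mid XX'Y$, and so $Y\mid XG$. Thus right multiplication by $[G]$ has a strictly positive matrix on each $\one_i\cD$.

Let $f:Y\to Z$ be a radical morphism between indecomposables of $\one_i\cD\one_j$. By Perron's theorem there is $v=\sum v_X[X]$, summed over the indecomposables of $\one_j\cD$ with all $v_X>0$, such that $v[G]=\kappa v$. There is also an additive function $d$ on $\one_i\cD$, positive on nonzero objects, with $d(WG)=\kappa' d(W)$. Evaluating $d([Y]v[G])$ in two ways shows that $\kappa'=\kappa$.

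For a morphism $g\cong\id_W\oplus g'$ of $\one_i\cD$ with $g'\in\cR$, put $\rk g=d(W)$. This is additive in direct sums of morphisms, so $\rk(gG)\geq\kappa\rk g$. The function $X\mapsto\rk(fX)$ extends linearly to $K(\cD)$, whence
$$\sum_X v_X\rk(fXG)=\kappa\sum_X v_X\rk(fX).$$
All the inequalities $\rk(fXG)\geq\kappa\rk(fX)$ are therefore equalities. Taking $X=\one_j$ gives $\rk(fG)=0$, that is, $fG\in\cR$.

So $\cR$ is stable under tensoring on the right. Duality is an anti-equivalence which preserves $\cR$ and reverses tensor products, so $\cR$ is also stable on the left.
\end{proof}

\begin{lemma}\label{corner}
Let $\one'$ be a direct summand of $\one$ such that $\one\mid X\one'X'$ for some objects $X,X'$. If the radical of $\one'\cD\one'$ is a tensor ideal of $\one'\cD\one'$, then $\cR$ is a tensor ideal of $\cD$.
\end{lemma}

\begin{proof}
Let $\cI$ consist of the morphisms $f$ with $\one'YfY'\one'\in\cR$ for all $Y,Y'$. This is a tensor ideal, and by hypothesis it contains the radical of $\one'\cD\one'$. If $Z\neq0$, then $\one'X'ZX\one'\neq0$, since $Z\mid X(\one'X'ZX\one')X'$. So $\cI$ contains no identity of a nonzero object, and $\cI\subseteq\cR$.

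Call $f$ \emph{regular} if $f-f\circ g\circ f\in\cI$ for some $g$. Every morphism of $\one'\cD\one'$ is regular. Regularity is preserved by tensoring with objects and by passing to direct summands. Any $f$ is a direct summand of $X(\one'X'fX\one')X'$, so it is regular. If $f\in\cR$, then $1-g\circ f$ is invertible, and hence $f\in\cI$. Thus $\cR=\cI$.
\end{proof}

Both $\one_N$ and $\one_M$ satisfy the first hypothesis of Lemma~\ref{corner} in $\cB$, because $\one\mid(\one_N\oplus Q)\one_N(\one_N\oplus P)$ and $\one\mid(\one_M\oplus P)\one_M(\one_M\oplus Q)$.

\section{The radical of the centralizer}

\begin{theorem}\label{equiv}
Let $M/N$ be split, separable and of left depth $2$, with $\dim U<\infty$. The following are equivalent:
\begin{enumerate}
\item[(a)] $J\subseteq\rad M$;
\item[(b)] the radical $\cR$ of $\cB$ is a tensor ideal;
\item[(c)] for every nonzero idempotent $e\in U$, the $N$-bimodules $eM$ and $N$ have a common nonzero direct summand;
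\item[(d)] $\cC$ is recurrent.
\end{enumerate}
If they hold, then $JM$ is a nilpotent ideal of $M$, and
\begin{equation}\label{radicals}
\cR(N,M)=J,\qquad \cR(M,M)=\rad A,\qquad \cR(N,M\otimes_NM)=\rad B
\end{equation}
in $\cC$.
\end{theorem}

\begin{proof}
(b)$\Rightarrow$(a). Consider the adjunction isomorphisms
$$\Hom(\one_N,PQ)\cong\End(P),\qquad \Hom(\one_N,PQPQ)\cong\End(QP).$$
They and their inverses are obtained by tensoring with objects and composing with $\iota$ and $\mu$. So they preserve $\cR$, which proves (\ref{radicals}).

For $r\in J$ and $t\in B$, the morphism $t^1rt^2:N\to M$ factors through $\id_M\otimes r\otimes\id_M$. Hence $t^1rt^2\in J$. By (\ref{qb}),
$$mr=\sum_i t_i^1rt_i^2\beta_i(m)\in JM\qquad(m\in M).$$
So $JM$ is an ideal and $(JM)^n\subseteq J^nM$, which is zero for large $n$.

(b)$\Rightarrow$(c). Since $e\notin J=\cR(N,M)$, the morphism $e:N\to eM$ is not radical.

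(c)$\Rightarrow$(d). If $X\in\cC$ is nonzero, then $X\otimes_NM$ is a nonzero object of $\add P$. So it has a direct summand $eM$ with $e\neq0$.

(d)$\Rightarrow$(b). Apply Lemma~\ref{perron} to $\cC$, and then Lemma~\ref{corner}.

(a)$\Rightarrow$(b). The ideal $U\cap\rad M$ of $U$ contains no nonzero idempotent, so it equals $J$. We claim that the radical of $\add Q$ is stable under the right action of $\cC$. It suffices to show that $\rho_r\otimes\id_M$ is a radical endomorphism of $Q\otimes_NM\in\add Q$ for $r\in J$. A morphism $Q\to Q\otimes_NM$ has the form $m\mapsto mt$ with $t\in B$. A morphism $Q\otimes_NM\to Q$ has the form $x\otimes y\mapsto x\alpha(y)$ with $\alpha\in A$. Their composite with $\rho_r\otimes\id_M$ is right multiplication by $t^1r\alpha(t^2)\in U\cap\rad M=J$. This proves the claim.

So $\cC$ acts on the semisimple quotient of $\add Q$, and $\Hom(YX,Z)\cong\Hom(Y,ZX^*)$ there. For indecomposable $Y,Z\in\add Q$ and $X\in\cC$ we obtain
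\begin{equation}\label{back}
Z\mid YX\ \Longrightarrow\ Y\mid ZX^*.
\end{equation}

Now let $W\in\one_M\cB\one_M$ be indecomposable, say $W=\one_iW$. As $\one_i\mid\one_iQP$, some indecomposable summand $Y$ of $\one_iQ$ satisfies $\one_i\mid YP$. Let $Z$ be an indecomposable summand of $WQ\neq0$. Then $Z\mid YX$ with $X=PWQ\in\cC$. By (\ref{back}) we have $Y\mid WQX^*$, and so $\one_i\mid W(QX^*P)$. Thus $\one_M\cB\one_M$ is recurrent, and Lemmas~\ref{perron} and~\ref{corner} give (b).
\end{proof}

\begin{theorem}\label{necessary}
Let $M/N$ be split and separable, with $\dim U<\infty$. If $M/N$ is Galois for a weak Hopf algebra $H$, then $J\subseteq\rad M$.
\end{theorem}

\begin{proof}
By Lemma~\ref{easy} and Theorem~\ref{equiv}, it suffices to prove that $\cC$ is recurrent. Put $G=M^*$, so that $\cC=\add G$.

We first produce eigenvectors for $[G]$. Let $z_a$ be the primitive central idempotents of $L=H_t$, and choose primitive idempotents $e_a\in Lz_a$. We write $Me_a$ for $M(e_a\cdot1)$. Under (\ref{galois}), composing with $\rho_{e_a\cdot 1}$ corresponds to multiplying $H$ by $S^{-1}(e_a)$ on the left. Hence
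$$Me_a\otimes_NM^*\cong M\otimes_LS^{-1}(e_a)H,\qquad\text{so}\qquad [Me_a][G]=\sum_b\Gamma_{ab}[Me_b],$$
where $\Gamma_{ab}$ is the multiplicity of $Le_b$ in the left $L$-module $S^{-1}(e_a)H$. We have $\Gamma_{ab}\neq0$ if and only if $z_bS^{-1}(z_a)\neq0$. This relation is symmetric in $a$ and $b$, since
$$S(z_bS^{-1}(z_a))=z_aS(z_b)=z_aS^{-1}(z_b).$$
As $\Gamma$ has no zero row, it is a direct sum of irreducible matrices. Each block has a strictly positive left eigenvector $(c_a)$ with an eigenvalue $\kappa>0$, and $v=\sum c_a[Me_a]$ satisfies $v[G]=\kappa v$.

Since $N\mid M$, each indecomposable summand $\one_j$ of $N$ occurs in some $Me_a$. Multiply the vector $v$ of the corresponding block by $[\one_j]$ on the left, and rescale. We obtain $v_j\geq[\one_j]$, supported on $\one_j\cC$, with
$$v_j[G]=\kappa_jv_j,\qquad\kappa_j>0.$$
Since $\kappa_jv_j\geq[\one_jG]$, every indecomposable of $\one_j\cC$ has a positive coefficient in $v_j$. Choose $C>0$ with $v_l\leq C[G]$ for all $l$. Then $C[G]^{n+1}\geq v_l[G]^n\geq\kappa_l^n[\one_l]$, and therefore
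\begin{equation}\label{growth}
C[X][G]^{n+1}\geq\kappa_l^n[X]\qquad\text{for }X\in\one_j\cC\one_l.
\end{equation}
On the other hand, $[X]$ is bounded by a multiple of $v_j$, so $[X][G]^n=O(\kappa_j^n)$. Thus $\kappa_l\leq\kappa_j$ whenever $\one_j\cC\one_l\neq0$. By duality $\one_l\cC\one_j\neq0$ as well, so $\kappa_l=\kappa_j$.

Let $\Omega$ be the set of indecomposables $X\in\one_j\cC$ such that $\one_j$ is not a summand of any $XX'$. If $X\in\Omega$, then all indecomposable summands of $XG$ lie in $\Omega$. Let $v'$ be the part of $v_j$ supported on $\Omega$. As $\one_j\notin\Omega$, we have $v'[G]+[\one_jG]\leq\kappa_jv_j$. Taking the parts supported on $\Omega$ gives
$$v'[G]\leq\kappa_jv'-\sum_{X\in\Omega}[X]\leq\kappa'v'$$
for some $0<\kappa'<\kappa_j$. So $[X][G]^n=O(\kappa'^{\,n})$ for $X\in\Omega$, contrary to (\ref{growth}). Hence $\Omega$ is empty.
\end{proof}

\section{Lifting through the radical}

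In this section $k$ has characteristic zero, and $\cD$ is a finitary rigid monoidal category whose radical $\cR$ is a tensor ideal. Let $\pi:\cD\to\cS=\cD/\cR$ be the quotient functor.

Fix $n\geq1$ and put $I=\cR^n/\cR^{n+1}$. Elements of $I$ can be composed and tensored with morphisms of $\cS$. An \emph{$m$-cochain} is a family of elements of $I(X_1\cdots X_m,X_1\cdots X_m)$ which is natural in $X_1,\dots,X_m\in\cS$. The next lemma is a form of Ocneanu rigidity (cf.\ \cite{ENO,GHS}). We include a proof for the coefficients needed here.

\begin{lemma}\label{vanish}
Suppose that a $3$-cochain $a$ satisfies
\begin{equation}\label{cocycle}
\id_X\otimes a_{Y,Z,V}-a_{XY,Z,V}+a_{X,YZ,V}-a_{X,Y,ZV}+a_{X,Y,Z}\otimes\id_V=0.
\end{equation}
Then there is a $2$-cochain $b$ with
\begin{equation}\label{cobound}
a_{X,Y,Z}=\id_X\otimes b_{Y,Z}-b_{XY,Z}+b_{X,YZ}-b_{X,Y}\otimes\id_Z.
\end{equation}
\end{lemma}

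\begin{proof}
We may extend scalars to an algebraic closure $\bar k$ and split idempotents. Indeed, this commutes with taking the radical, cochains extend uniquely to direct summands, and a $k$-linear retraction $\bar k\to k$ carries a solution of (\ref{cobound}) back to $k$. So assume that $\cS$ is a multi-fusion category. Its Drinfeld center $Z(\cS)$ is semisimple by \cite[Theorem 2.18]{ENO}, applied to $\cS$ as a module category over $\cS\boxtimes\cS^{\mathrm{op}}$.

Let $F=\bigoplus VV^*$, summed over the simple objects. This is the end of $V\mapsto VV^*$, and we write $p_V:F\to VV^*$ for its projections, which are defined for all $V$. The standard half-braiding $\gamma_X:FX\to XF$ is determined by
$$(\id_X\otimes p_V)\circ\gamma_X=(\id_{XVV^*}\otimes\ev_X)\circ(p_{XV}\otimes\id_X).$$
The morphism $\eta:\one\to F$ with $p_V\circ\eta=\coev_V$ is a monomorphism in $Z(\cS)$. So there is $q:F\to\one$ with
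$$q\circ\eta=\id,\qquad(\id_X\otimes q)\circ\gamma_X=q\otimes\id_X.$$

Let $c_V\in I(YV,YV)$ be natural in $V$. There is a unique $\hat c\in I(Y,YF)$ with
$$(\id_Y\otimes p_V)\circ\hat c=(c_V\otimes\id_{V^*})\circ(\id_Y\otimes\coev_V)$$
for all simple $V$, and by naturality this equation holds for all $V$. Define $\int_Vc_V=(\id_Y\otimes q)\circ\hat c\in I(Y,Y)$. Then
$$\int_Vf\otimes\id_V=f,\qquad\int_V\id_X\otimes c_V=\id_X\otimes\int_Vc_V,\qquad\int_Vc_{XV}=\Bigl(\int_Vc_V\Bigr)\otimes\id_X.$$
The first identity follows from $q\circ\eta=\id$, and the second is immediate. For the third, the definition of $\gamma_X$ and the zigzag identity for $X$ show that the element attached to the family $V\mapsto c_{XV}$ is $(\id_Y\otimes\gamma_X)\circ(\hat c\otimes\id_X)$; now compose with $\id_{YX}\otimes q$.

Applying $\int_V$ to (\ref{cocycle}) shows that $b_{X,Y}=-\int_Va_{X,Y,V}$ satisfies (\ref{cobound}).
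\end{proof}

\begin{proposition}\label{section}
There is a $k$-linear monoidal functor $\sigma:\cS\to\cD$ which is the identity on objects and satisfies $\pi\sigma=\id$.
\end{proposition}

\begin{proof}
Choose representatives $X_i$ of the indecomposables, Wedderburn complements $D_i\subseteq\End(X_i)$, and a decomposition of every object into copies of the $X_i$. This defines a $k$-linear functor $\sigma$ with $\pi\sigma=\id$. Since $\cS$ is semisimple, a natural transformation between bilinear functors on $\cS\times\cS$ amounts to a family of $(D_i\otimes_kD_j)$-equivariant morphisms at the pairs $(X_i,X_j)$. The algebras $D_i\otimes_kD_j$ are separable, so averaging with a separability idempotent lifts equivariant morphisms from any quotient.

In particular, the identity of $\otimes$ on $\cS$ lifts to natural isomorphisms
$$c_{X,Y}:\sigma(X)\sigma(Y)\to\sigma(XY),\qquad c_{X,Y}\equiv\id\pmod{\cR}.$$
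Define $a$ by
$$c_{XY,Z}\circ(c_{X,Y}\otimes\id_Z)=(1+a_{X,Y,Z})\circ c_{X,YZ}\circ(\id_X\otimes c_{Y,Z}).$$
Suppose that $a$ takes values in $\cR^n$, as it does for $n=1$. Its image in $I$ is a $3$-cochain. The five bracketings of $XYZV$ give five isomorphisms $\sigma(X)\sigma(Y)\sigma(Z)\sigma(V)\to\sigma(XYZV)$. Comparing them around the pentagon gives (\ref{cocycle}), because conjugation by $c$ is trivial on $I$ and $\cR^{2n}\subseteq\cR^{n+1}$.

Choose $b$ as in Lemma~\ref{vanish}, and lift it to a natural endomorphism $\tilde b$ of $\sigma(XY)$ with values in $\cR^n$. Replacing $c$ by $(1+\tilde b)\circ c$ subtracts the right-hand side of (\ref{cobound}) from $a$, modulo $\cR^{n+1}$. The new $a$ therefore takes values in $\cR^{n+1}$. Since $\cR$ is nilpotent, we reach $a=0$ after finitely many steps. As $\sigma(\one)=\one$, a compatible unit constraint exists \cite[Proposition 2.4.3]{EGNO}.
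\end{proof}

Write $M^{\otimes p}$ for the $p$-th tensor power of $M$ over $N$, with $M^{\otimes0}=N$.

\begin{corollary}\label{natural}
Suppose that $M/N$ satisfies the equivalent conditions of Theorem~\ref{equiv}. Then there are linear endomorphisms $f\mapsto f^\natural$ of the spaces $\Hom_{N\text{-}N}(M^{\otimes p},M^{\otimes q})$ which preserve composition and tensor products, fix $\iota$, $\mu$ and the identity maps, and have kernels $\cR(M^{\otimes p},M^{\otimes q})$.
\end{corollary}

\begin{proof}
Take $\cD=\cB$ and $\Phi=\sigma\pi$. This is a monoidal endofunctor of $\cB$ which is the identity on objects and has kernel $\cR$. It restricts to a monoidal endofunctor of $\cC$.

The algebra $M=PQ$ in $\cC$ is the algebra of the dual pair $(P,Q)$: its unit is the coevaluation, and its multiplication is induced by the evaluation. So $\Phi(M)$ is isomorphic to the algebra of another duality between the same objects $P$ and $Q$. Two such dualities differ by an automorphism of $Q$. Hence there is an isomorphism $\theta:M\to\Phi(M)$ of algebras in $\cC$.

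Let $\theta_p:M^{\otimes p}\to\Phi(M^{\otimes p})$ be $\theta^{\otimes p}$ followed by the structure isomorphism of $\Phi$. Then $f^\natural=\theta_q^{-1}\circ\Phi(f)\circ\theta_p$ has the stated properties.
\end{proof}

\section{The weak Hopf algebra and its action}

The next proposition is the construction of \cite{KS}, carried out inside a smaller family of bimodule maps. The field is arbitrary.

\begin{proposition}\label{construct}
Let $\cH(p,q)\subseteq\Hom_{N\text{-}N}(M^{\otimes p},M^{\otimes q})$, for $p,q\geq0$, be subspaces closed under composition and tensor products. Suppose that they contain the identity maps, $\iota$, $\mu$ and a quasibase, and that the subalgebra $L=\cH(0,1)$ of $U$ is separable. Then $H=\cH(1,1)$ is a weak Hopf algebra with $H_t\cong L$ and $H^*\cong\cH(0,2)$ as algebras. Evaluation makes $M$ an $H$-module algebra for which (\ref{galois}) is bijective. If $M/N$ is split, then $M^H=N$.
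\end{proposition}

\begin{proof}
The algebra $H$ preserves $L$ and contains $\ell_x,\rho_x$ for $x\in L$. We make it an $L$-bimodule by $x\cdot h\cdot y=\ell_x\rho_yh$. By (\ref{qb}),
\begin{equation}\label{expand}
f=\sum_i\ell_{f(t_i^1)t_i^2}\,\beta_i\qquad\text{for all }f\in\End(M_N),
\end{equation}
and the coefficients $f(t_i^1)t_i^2$ lie in $L$ if $f\in H$. So $H$ is finite dimensional, and $M\otimes_LH\to\End(M_N)$ is bijective with inverse $f\mapsto\sum f(t_i^1)t_i^2\otimes\beta_i$.

Similarly, the map $\cH(p,1)\otimes_LH\to\cH(p+1,1)$, $g\otimes h\mapsto\mu\circ(g\otimes h)$, has the inverse $\varphi\mapsto\sum\varphi(-\otimes t_i^1)t_i^2\otimes\beta_i$. We may therefore identify $H\otimes_LH$ with $\cH(2,1)$, and $H\otimes_LH\otimes_LH$ with $\cH(3,1)$. Define $h_{[1]}\otimes h_{[2]}\in H\otimes_LH$ by
$$h_{[1]}(m)h_{[2]}(m')=h(mm').$$
With the counit $h\mapsto h|_L$, this makes $H$ a $\times_L$-bialgebra. Indeed, $h_{[1]}\rho_x\otimes h_{[2]}$ and $h_{[1]}\otimes h_{[2]}\ell_x$ both correspond to $h(mxm')$, and both iterated coproducts correspond to $h(mm'm'')$. The element $h_{[1]}g_{[1]}\otimes h_{[2]}g_{[2]}$ corresponds to $hg(mm')$, and $\ell_x\otimes\rho_y$ to $xmm'y$. The counit axioms follow on setting $m=1$ or $m'=1$.

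The separable algebra $L$ has a Frobenius form $\phi$ whose dual bases tensor $f^1\otimes f^2$ satisfies $f^1f^2=1$ \cite[Proposition 9.3]{KS}. By \cite[Theorem 5.5]{Sch}, the formulas
$$\Delta(h)=\rho_{f^1}h_{[1]}\otimes\ell_{f^2}h_{[2]},\qquad\eps(h)=\phi(h(1))$$
make $H$ a weak bialgebra. We have $\eps_t(h)=\ell_{h(1)}$, so $H_t=\ell_L$ and $M$ is an $H$-module algebra.

By \cite[Theorem 6.1]{Sch}, the weak bialgebra $H^{\mathrm{cop}}$ has an antipode if the map
$$H\otimes_{H_t}H\to\cH(2,1),\qquad h\otimes g\mapsto h_{[1]}g\otimes h_{[2]}=\bigl(m\otimes m'\mapsto h(g(m)m')\bigr),$$
is bijective. Here the tensor product over $H_t$ is taken with respect to multiplication in $H$. By (\ref{qb}) and (\ref{expand}), the map $\varphi\mapsto\sum\varphi(t_i^1\otimes t_i^2\,-)\otimes\beta_i$ is an inverse. The antipode of $H^{\mathrm{cop}}$ is bijective because $\dim H<\infty$, and its inverse is an antipode for $H$.

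The map $\cH(0,2)\to\Hom({}_LH,{}_LL)$, $t\mapsto(h\mapsto h(t^1)t^2)$, has the inverse $\psi\mapsto\sum t_i^1\otimes t_i^2\psi(\beta_i)$. So $\langle t,h\rangle=\phi(h(t^1)t^2)$ is a non-degenerate pairing. It identifies $\cH(0,2)$ with the algebra $H^*$, since
$$\langle t,h_{(1)}\rangle\langle s,h_{(2)}\rangle=\phi\bigl(h_{[1]}(t^1)h_{[2]}(s^1)s^2t^2\bigr)=\langle ts,h\rangle.$$

Finally, $N\subseteq M^H$. If $m\in M^H$, then $f(m)=f(1)m$ for all $f\in\End(M_N)$ by (\ref{expand}). In the split case we take $f=E$ and get $m\in N$.
\end{proof}

Taking all bimodule maps for $\cH$, we obtain the weak Hopf algebras of \cite{KN2} and \cite[Section 9]{KS} without a Frobenius hypothesis.

\begin{corollary}\label{sepU}
Over any field, let $M/N$ have left depth $2$ and a separable centralizer. Then $A$ is a weak Hopf algebra with dual $B$, and $M\# A\cong\End(M_N)$. If $M/N$ is split, then it is Galois for $A$.
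\end{corollary}

We come to the main result.

\begin{theorem}\label{main}
Let $k$ have characteristic zero, and let $N\subseteq M$ be an extension of $k$-algebras with finite dimensional centralizer $U$. The following are equivalent:
\begin{enumerate}
\item[(i)] $M/N$ is Galois for a semisimple weak Hopf algebra $H$;
\item[(ii)] $M/N$ is split, separable, and Galois for some weak Hopf algebra;
\item[(iii)] $M/N$ is split, separable, of left depth $2$, and $\rad U\subseteq\rad M$.
\end{enumerate}
In this case $H$ can be chosen as a subalgebra of $A$, acting by evaluation, with
$$A=H\oplus\rad A,\qquad H^*\cong B/\rad B,\qquad H_t\cong U/\rad U.$$
\end{theorem}

\begin{proof}
In characteristic zero the dual of a semisimple weak Hopf algebra is semisimple; this is \cite[Theorem 2.26]{ENO} after extension of scalars. So (i) implies (ii) by Lemma~\ref{easy}. That (ii) implies (iii) follows from Lemma~\ref{easy} and Theorem~\ref{necessary}.

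Assume (iii), and let $\cH(p,q)$ be the images of the maps $\natural$ of Corollary~\ref{natural}. They are closed under composition and tensor products, and contain $\iota$, $\mu$ and the identity maps. Equation (\ref{qb}) reads
$$\id_M\otimes\iota=\sum_i(\id_M\otimes\mu)\circ(t_i\otimes\beta_i),$$
so $t_i^\natural,\beta_i^\natural$ is again a quasibase.

The products of $U$, $A$ and $B$ are expressed through composition, tensor products and $\mu$. Hence $\natural$ is an algebra endomorphism of each of them. By (\ref{radicals}), its kernel is the radical in each case. So the images $\cH(0,1)$, $\cH(1,1)$ and $\cH(0,2)$ are semisimple subalgebras isomorphic to $U/\rad U$, $A/\rad A$ and $B/\rad B$. They meet the radicals trivially, and are complements by a dimension count. Proposition~\ref{construct} now applies. Since $M_N$ is finitely generated projective by Proposition~\ref{C}, we obtain (i) and the last assertion.
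\end{proof}

By the duality theorem of \cite{N1}, the tower of endomorphism rings above $N\subseteq M$ then continues with $M\# H$ and $M\# H\# H^*$, as in \cite{KN2}.

\begin{corollary}\label{local}
In characteristic zero, let $M/N$ be split, separable and of left depth $2$, with $\dim U<\infty$. If $U/J$ is simple, then $M/N$ is Galois for a semisimple weak Hopf algebra. If $U/J=k$, it is Galois for a semisimple Hopf algebra.
\end{corollary}

\begin{proof}
Let $e_0\in U$ be a primitive idempotent. Then $M$ and all $eM$ are direct sums of copies of $e_0M$. As $N\mid M$, condition (c) of Theorem~\ref{equiv} holds. A weak Hopf algebra with $H_t=k$ is a Hopf algebra.
\end{proof}

Recall that $M/N$ is \emph{strongly separable} if it has a bimodule projection $E$ with dual bases $x_i,y_i$, that is, $\sum x_iE(y_im)=m=\sum E(mx_i)y_i$, such that $\sum x_iy_i=\lambda^{-1}\in k^\times$. Such an extension is split and separable. The \emph{symmetric product condition} of \cite{KN2} is $\sum y_ix_i=\lambda^{-1}$.

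\begin{corollary}\label{symprod}
In characteristic zero, let $M/N$ be a strongly separable extension of depth $2$ with the symmetric product condition and $\dim U<\infty$. Suppose that the annihilators of the finite dimensional simple $N$-modules intersect in $\rad N$, as they do if $\dim N<\infty$. Then $M/N$ is Galois for a semisimple weak Hopf algebra.
\end{corollary}

\begin{proof}
Let $e\in U$ be a nonzero idempotent. The matrix $(E(y_ix_je))$ is an idempotent which presents the nonzero projective module $(Me)_N$. So it has nonzero image in some finite dimensional simple representation of $N$. The trace of this image is a positive integer. It is also the trace of $\sum E(y_ix_ie)=\lambda^{-1}E(e)$ in that representation, so $E(e)$ is not nilpotent. The composite $N\to eM\to N$ is multiplication by $E(e)$, and hence it is not radical. This is condition (c) of Theorem~\ref{equiv}.
\end{proof}

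\begin{corollary}\label{semiprime}
Over a perfect field, let $M/N$ be split and separable, with $M$ semiprime and $\dim U<\infty$. Then $M/N$ is Galois for a weak Hopf algebra if and only if it has left depth $2$ and $U$ is semisimple.
\end{corollary}

\begin{proof}
If $M/N$ is Galois, then $JM$ is a nilpotent ideal by Theorems~\ref{necessary} and~\ref{equiv}. So $J=0$. The converse is Corollary~\ref{sepU}.
\end{proof}

\begin{remark}
The proof of (iii)$\Rightarrow$(i) is valid over any perfect field, provided that the multi-fusion category obtained from $\cB/\cR$ over $\bar k$ has a semisimple Drinfeld center. Proposition~\ref{charp} shows that some such proviso is needed. We do not have a necessary and sufficient condition in positive characteristic.
\end{remark}

\section{Appendix: Three depth 2 examples}

We shall use one observation twice. Let $X$ be an $N$-bimodule which is free of finite rank as a right module, and let $M=\End(X_N)\cong X\otimes_NX^*$. If $X\otimes_NX^*\otimes_NX\in\add X$, then tensoring with $X^*$ shows that $M/N$ has left depth $2$.

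Following \cite{KN2}, a strongly separable extension is \emph{symmetric Markov} if $E(um)=E(mu)$ for all $u\in U$, $m\in M$, and there is a trace $T$ on $N$ such that $T(1)=1$ and $T\circ E$ is a trace.

\begin{example}[The condition on radicals]
Let $Z=k[x]/(x^2)$, $M=M_3(Z)$, and $N=k[\xi]$ with $\xi=xe_{11}+e_{23}$. Identifying $N$ with $Z$, we have $M=\End(X_N)$ for $X=N\oplus(N\otimes_kN)$. Since $X^*\cong X$ and $X\otimes_NX\in\add X$, the extension has depth $2$.

Let $\tau(m)$ be the coefficient of $x$ in the matrix trace of $m$. Then $E(m)=\tau(m\xi)+\tau(m)\xi$ is a bimodule projection onto $N$, with $E(um)=E(mu)$ for $u\in U$. Its dual bases tensor is
$$\sum_{a=1}^3\bigl(e_{a1}\otimes e_{1a}+xe_{a2}\otimes e_{3a}+e_{a2}\otimes xe_{3a}\bigr),$$
so $M/N$ is strongly separable with $\lambda=1$. For $e=e_{22}+e_{33}\in U$ the algebra $eUe=Ze+Ze_{23}$ is local, so $e_{23}\in J$. But $e_{23}\notin xM=\rad M$. By Theorem~\ref{necessary}, $M/N$ is not Galois for any weak Hopf algebra.

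In characteristic zero, let $W$ be the Weyl algebra and consider
$$(N\otimes_kW)\times k\subseteq(M\otimes_kW)\times k.$$
This extension has depth $2$ and centralizer $U\times k$. It is symmetric Markov, with $T$ the projection onto $k$. If $qp-pq=1$ in $W$ and $m\in M$, then adding the zero tensor $mqp\otimes1-mq\otimes p$ to the dual bases changes $\sum y_ix_i$ by $m$. So the symmetric product condition can be arranged. The condition on radicals still fails. Thus weak irreducibility cannot simply be deleted from the hypotheses of \cite{KN2}.
\end{example}

\begin{example}[Infinite dimensional centralizers]
Let $k=\mathbb C$, and let $M$ be a non-normal cubic field extension of $N=\mathbb C(t)$. Then $U=M$, and condition (iii) of Theorem~\ref{main} holds. Suppose that $M/N$ is Galois for a weak Hopf algebra $H$ over $\mathbb C$. The image of $H_t$ in $M$ is $\mathbb C$. By (\ref{Psi}), the elements $s\in M\otimes_NM$ with $\Psi(s)(H)\subseteq\mathbb C$ form a three dimensional space. It is a subalgebra, because $M$ is a commutative module algebra. It is reduced, so it is isomorphic to $\mathbb C^3$. But $M\otimes_NM$ is a product of only two fields, a contradiction.
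\end{example}

\begin{proposition}\label{charp}
Over every field of characteristic $p>0$ there is a symmetric Markov extension of depth $2$, with the symmetric product condition, $\dim U<\infty$ and $J\subseteq\rad M$, which is not Galois for any weak Hopf algebra.
\end{proposition}

\begin{proof}
Put $n=2p$, $R=k[\delta]/(\delta^2)$ and $\gamma=1+\delta$, so that $\gamma^n=1$. Let $N$ be the group algebra over $R$ of the free group on $w,u_0,\dots,u_{n-1}$. Define an $R$-algebra automorphism $\alpha$ by
$$\alpha(w)=\gamma w,\qquad\alpha(u_i)=u_{i+1}\quad(i<n-1),\qquad\alpha(u_{n-1})=wu_0w^{-1}.$$
Then $\alpha^n$ is conjugation by $w$. Let $M=M_{n+1}(N)$, with rows and columns indexed by $0',0,1,\dots,n-1$, and embed $N$ by
$$x\mapsto\mathrm{diag}(x,x,\alpha(x),\dots,\alpha^{n-1}(x)).$$
The center of $N$ is $R$. For $a\neq b$, the equation $u_ay=yu_b$ forces $y=0$, because all orbits of $g\mapsto u_agu_b^{-1}$ on the free group are infinite. Hence $U=M_2(R)\times R^{n-1}$, and $J=\delta U\subseteq\rad M$.

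Put $E(m)=\sum_a\alpha^{-a}(m_{aa})$, reading the exponent $0'$ as $0$. This is a bimodule projection, since $n+1=1$ in $k$. It has dual bases $e_{ab},e_{ba}$, and both of their products equal $1$. Let $T$ be the coefficient of the identity element, reduced modulo $\delta$. It is an $\alpha$-invariant trace, and $M/N$ is symmetric Markov.

Let $X_a$ be $N$ with its left action twisted by $\alpha^a$. The bimodules $X_a$ represent the elements $g^a$ of a cyclic group $C_n$. We have $M=\End(X_N)$, where $X$ has class $1+\Sigma$ in $\mathbb Z[C_n]$ and $\Sigma=\sum g^a$. So $M/N$ has depth $2$.

Suppose that $M/N$ is Galois for $H$. Extending scalars, we may assume that $k$ is algebraically closed. Let $L\subseteq U$ and $\bar H\subseteq A$ be the images of $H_t$ and $H$. The kernel of $H_t\to L$ is generated by a central idempotent $z$, and by (\ref{galois}) the kernel of $H\to\bar H$ is $zH$. This ideal contains $S^{-1}(z)$, so it is stable under $S^{-1}$. Thus $M\otimes_L\bar H\cong\End(M_N)$, and $S^{-1}$ induces an anti-automorphism of $\bar H$ which sends $\ell_x$ to $\rho_x$ for $x\in L$.

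\emph{We first determine $L$.} Choose a primitive idempotent $e_a$ in each block of $L$, and let $y_a\in\mathbb Z[C_n]$ be the class of $e_aX$. Then $1+\Sigma=\sum n_ay_a$, where the $n_a$ are the sizes of the blocks. Put
$$H_{ab}^{dc}=\ell_{e_d}\rho_{e_c}\bar H\ell_{e_a}\rho_{e_b},\qquad h_{ab}^{dc}=\dim H_{ab}^{dc}.$$
Applying $S^{-1}$ gives $h_{ab}^{dc}=h_{cd}^{ba}$, since $S^{-2}$ preserves each block of $H_t$. Cutting the Galois isomorphism by idempotents gives an isomorphism of $M$-$N$-bimodules
$$Me_c\otimes_N(e_aMe_b)^*\cong\bigoplus_d(Me_d)^{h_{ab}^{dc}}.$$
Cancel the Morita bimodule ${}_MX_N$ and take duals. With $*$ denoting inversion on $C_n$, we get
\begin{equation}\label{triple}
y_ay_b^*y_c=\sum_dh_{ab}^{dc}\,y_d.
\end{equation}

Let $|\cdot|$ be the augmentation and $v=\sum|y_b|y_b$. By (\ref{triple}) and the symmetry of $h$,
$$y_av^*y_c=\sum_d\Bigl(\sum_bh_{cd}^{ba}|y_b|\Bigr)y_d=|y_a||y_c|\,v.$$
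Hence $(1+\Sigma)v^*(1+\Sigma)=(n+1)^2v$. Modulo $\mathbb Q\Sigma$ this says $v^*\equiv(n+1)^2v$, so $v\equiv(n+1)^4v$. Therefore $v=s\Sigma$ for some $s$.

Each $g^i\neq1$ occurs in exactly one $y_a$, with coefficient $1$ and $n_a=1$, so this $y_a$ has $|y_a|=s$. Such a $y_a$ cannot involve $1$, for otherwise the second copy of $1$ in $1+\Sigma$ would make the coefficient of $1$ in $v$ exceed $s$. So $s$ divides $n-1$ and is odd. The remaining blocks account for the two copies of $1$. A block with $y_a=2$ gives $s=4$, and two blocks with $y_a=1$ give $s=2$. So there is one remaining block, with $y_a=1$ and $n_a=2$, and $s=1$.

We may now index the blocks by $\mathbb Z/n$, so that $y_a=g^a$. After conjugating the action by a unit of $U$, we have $e_a=e_{aa}$.

\emph{We now derive a contradiction.} Put $M_{ab}=e_aMe_b$. By (\ref{triple}), the space $H_{ab}^{dc}$ is one dimensional if $d-c=a-b$, and zero otherwise. In the first case the Galois isomorphism shows that it generates $\Hom_{N\text{-}N}(M_{ab},M_{dc})$ over $e_dUe_d=R$, so it is spanned by an isomorphism. Choose such isomorphisms $\theta_{ab}:M_{ab}\to M_{a+1,b+1}$.

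In the identity $h(xy)=h_{(1)}(x)h_{(2)}(y)$, insert between the two factors an expression $1=\sum_j l_je_{d_j}l_j'$ with $l_j,l_j'\in L$. This shows that
\begin{equation}\label{scalar}
\theta_{ac}(xy)=\nu_{abc}\,\theta_{ab}(x)\theta_{bc}(y)\qquad(x\in M_{ab},\ y\in M_{bc})
\end{equation}
for some $\nu_{abc}\in k$.

Put $w_{n-1}=w^{-1}$, and $w_a=1$ for the other $a$. The formula
$$\Theta(ye_{ab})=w_a\alpha(y)w_b^{-1}e_{a+1,b+1},$$
in which $y$ is a matrix entry, defines an automorphism of $\bigoplus M_{ab}$ as an algebra and as an $N$-bimodule. It satisfies $\Theta^n(e_{01})=w^{-1}\alpha(w)e_{01}=\gamma e_{01}$. After rescaling, $\theta_{ab}=r_{ab}\Theta$ on $M_{ab}$, with $r_{ab}\in1+k\delta$. Then (\ref{scalar}) forces $\nu_{abc}=1$ and $r_{ac}=r_{ab}r_{bc}$. So $r_{01}r_{12}\cdots r_{n-1,0}=r_{00}=1$, and the composite $\theta_{n-1,0}\cdots\theta_{12}\theta_{01}$ sends $e_{01}$ to $\gamma e_{01}$. But this composite lies in $H_{01}^{01}$, which acts on $M_{01}$ by scalars, and $\gamma\notin k$.
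\end{proof}

\begin{thebibliography}{KMMZ}

\bibitem[AK]{AK} Y.~Andr\'e and B.~Kahn,
Nilpotence, radicaux et structures mono\"{\i}dales (with an appendix by P.~O'Sullivan),
\textit{Rend. Sem. Mat. Univ. Padova} \textbf{108} (2002), 107--291.

\bibitem[BNSz]{BNSz} G.~B\"ohm, F.~Nill and K.~Szlach\'anyi,
Weak Hopf algebras, I. Integral theory and $C^*$-structure,
\textit{J. Algebra} \textbf{221} (1999), 385--438.

\bibitem[CSZ]{CSZ} K.~Coulembier, M.~Stroi\'nski and T.~Zorman,
Simple algebras and exact module categories, \texttt{arXiv:2501.06629}.

\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik,
``Tensor categories,'' Math. Surveys Monogr. \textbf{205}, Amer. Math. Soc., Providence, 2015.

\bibitem[ENO]{ENO} P.~Etingof, D.~Nikshych and V.~Ostrik,
On fusion categories, \textit{Ann. of Math.} \textbf{162} (2005), 581--642.

\bibitem[GHS]{GHS} A.M.~Gainutdinov, J.~Haferkamp and C.~Schweigert,
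Davydov--Yetter cohomology, comonads and Ocneanu rigidity, \texttt{arXiv:1910.06094}.

\bibitem[HS]{HS} E.~Heng and M.~Stroi\'nski,
Algebras in fusion categories: species and hereditary algebras, \texttt{arXiv:2602.19144}.

\bibitem[K]{K} L.~Kadison,
Galois theory for bialgebroids, depth two and normal Hopf subalgebras, \texttt{arXiv:math/0502188}.

\bibitem[KN1]{KN1} L.~Kadison and D.~Nikshych,
Hopf algebra actions on strongly separable extensions of depth two,
\textit{Adv. Math.} \textbf{163} (2001), 258--286.

\bibitem[KN2]{KN2} L.~Kadison and D.~Nikshych,
Frobenius extensions and weak Hopf algebras,
\textit{J. Algebra} \textbf{244} (2001), 312--342.

\bibitem[KS]{KS} L.~Kadison and K.~Szlach\'anyi,
Bialgebroid actions on depth two extensions and duality,
\textit{Adv. Math.} \textbf{179} (2003), 75--121. We follow the numbering of the preprint \texttt{arXiv:math/0108067}.

\bibitem[KMMZ]{KMMZ} T.~Kildetoft, M.~Mackaay, V.~Mazorchuk and J.~Zimmermann,
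Simple transitive $2$-representations of small quotients of Soergel bimodules,
\textit{Trans. Amer. Math. Soc.} \textbf{371} (2019), 5551--5590.

\bibitem[N1]{N1} D.~Nikshych,
A duality theorem for quantum groupoids,
\textit{Contemp. Math.} \textbf{267} (2000), 237--243.

\bibitem[N2]{N2} D.~Nikshych,
Semisimple weak Hopf algebras, \textit{J. Algebra} \textbf{275} (2004), 639--667.

\bibitem[NV]{NV} D.~Nikshych and L.~Vainerman,
A characterization of depth $2$ subfactors of II$_1$ factors,
\textit{J. Funct. Anal.} \textbf{171} (2000), 278--307.

\bibitem[Sch]{Sch} P.~Schauenburg,
Weak Hopf algebras and quantum groupoids, \texttt{arXiv:math/0204180}.

\bibitem[S]{S} W.~Szyma\'nski,
Finite index subfactors and Hopf algebra crossed products,
\textit{Proc. Amer. Math. Soc.} \textbf{120} (1994), 519--528.

\end{thebibliography}

\end{document}
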